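\documentclass[letterpaper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{coro}[thrm]{Corollary}
\newtheorem{pro}[thrm]{Proposition}
\newtheorem{lem}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thrm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\title{Identification of state-dependent jump-diffusion models\\ from a single option surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a version of Dupire's uniqueness theorem for models with jumps. Consider a time-homogeneous Markov process on the line, started from one fixed point, with a nondegenerate diffusion part and state-dependent jumps of possibly infinite activity. Suppose that the jump densities are completely monotone and that the asymmetric part of the jumps has finite variation. Then the tail probabilities, or the call prices, on an arbitrarily small rectangle of maturities and log-strikes determine the drift, the volatility and the entire jump measure at almost every state in the observed range of log-strikes. Without complete monotonicity, the data still determine the volatility, and they determine the symbol up to a bounded term. The restriction on asymmetry is sharp for this second statement. In a L\'evy model with negatively skewed tempered stable jumps of index $\alpha>1$, option prices determine the volatility above the spot, but it can be modified below the spot without changing any European price.

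\vspace{0.3cm}
\noindent\textbf{Keywords and phrases}: State-dependent jump-diffusions; identifiability; local volatility; local L\'evy models; completely monotone jumps; observability.
\end{abstract}

\section{Introduction}

Let $X:=\{X_t\}_{t\geq0}$ be a real Markov process with $X_0=0$ and infinitesimal generator
\begin{equation}\label{gen}
Lf(x)=a(x)f''(x)+b(x)f'(x)+\int\big(f(x+z)-f(x)-\one_{\{|z|\leq1\}}zf'(x)\big)\nu(x,dz),
\end{equation}
where $a=\sigma^2/2$. When $e^X$ models a stock under a risk-neutral measure, $\sigma(x)$ is the local volatility and $\nu(x,dz)$ is the rate of jumps of size $z$ from the state $x$. The market provides the call prices
\begin{equation}\label{call}
\Pi(t,k)=\E\big[(e^{X_t}-e^k)_+\big],
\end{equation}
and hence the tail probabilities $\PP[X_t\geq y]$, for a single starting point. This article asks whether those data determine $L$. The unknown $\nu$ depends on two variables, as does the surface $\Pi$.

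For models without jumps, the answer is given by Dupire's formula \cite{Dupire}: the surface near $(t,k)$ determines the volatility at the level $k$. See also \cite{BBF}, where the volatility is read from short maturities. When jumps are present and the coefficients may depend on time, nothing of the kind is true. The surface of a jump model can typically be reproduced by a time-dependent local volatility \cite{FGY}, and there are discontinuous Markov martingales with Brownian marginals \cite{HK}. Time-homogeneous models are therefore the natural class in which to try to separate volatility from jumps.

One line of work uses small-time asymptotics (see \cite{CW,MKN,FLO}). For generators of the form (\ref{gen}), Figueroa-L\'opez and Luo \cite{FL} proved, under smoothness assumptions, that
\begin{equation}\label{expansion}
\PP[X_t\geq y]=t\,\nu(0,[y,\infty))+\frac{t^2}{2}P_2(y)+o(t^2),\qquad y>0,
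\end{equation}
with an explicit $P_2$. The first coefficient identifies the jump measure at the starting point only. In the second, $\sigma(y)$ is mixed with integrals of $\nu(x,\cdot)$ over all states $x$.

A second line of work uses the forward equation for call prices \cite{BC}. Carr, Geman, Madan and Yor \cite{CGMY} recover a local jump intensity when the L\'evy measure and the diffusion part are given. Kindermann and Mayer \cite{KM} study Tikhonov regularization for the calibration of local jump-diffusions. Albani and Zubelli \cite{AZ} give a regularized method for fitting a local volatility together with a state-independent jump measure. For diffusions without jumps in any dimension, Yu and Li \cite{YL} recently proved that one flow of marginals identifies the coefficients, for a generic smooth initial density. To our knowledge, no uniqueness theorem was available when the volatility and a state-dependent jump kernel are both unknown.

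We call a model \emph{regular} if $\sigma$ is Lipschitz and nondegenerate and, roughly, the asymmetric part of $\nu$ has finite variation. The symmetric part may have any activity. Our results are as follows.
\begin{enumerate}
\item Among regular models with completely monotone jump densities, the values of $\PP[X_t\geq y]$ on any rectangle $(T_1,T_2)\times I$ determine $\sigma(x)$, $b(x)$ and the whole measure $\nu(x,\cdot)$ for almost every $x\in I$ (Theorem \ref{main}). This includes the jumps that land far outside $I$, and $I$ need not contain the starting point. The class is nonparametric in both $x$ and $z$. It contains the Kou, variance gamma, normal inverse Gaussian and CGMY specifications with state-dependent parameters.
\item For general jump kernels, the data determine $\sigma$, and they determine the symbol of $L$ up to a bounded term (Theorem \ref{symbol}). If all strikes are observed, the competing model may be degenerate and merely measurable. It follows that one surface determines all three ingredients of a local L\'evy model, and that no time-homogeneous model with jumps has the surface of a local volatility model (Corollary \ref{locallevy}).
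\item For tempered stable jumps of index $\alpha$ with a negative skew, there is a transition at $\alpha=1$ (Theorem \ref{example}). For $\alpha<1$ the volatility is determined everywhere. For $\alpha\geq1$ it is determined above the spot. It is not determined far below the spot if $\alpha=1$, nor on any interval below the spot if $\alpha>1$.
\end{enumerate}

The proofs use Kannai's transmutation \cite{Kannai}, which converts the marginal laws into observations at $x=0$ of the nonlocal wave equation $u_{ss}=Lu$. This device is familiar in inverse problems, including nonlocal ones \cite{FGKU}. Our main estimate says that a wave issued from a short interval on one side of the origin can be recovered stably from this observation. We prove it with the multiplier and sideways energy methods of control theory \cite{Lions,Zuazua}. The new difficulty is that the jump operator has order up to two and carries energy across the point of observation. The estimate shows that the singularity of the jump kernel on the diagonal is controlled by the kernel away from the diagonal. For completely monotone jumps, this makes the difference of two candidate kernels a bounded entire function of the landing point, and Liouville's theorem applies.

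Section \ref{setup} states the assumptions and Section \ref{prelim} collects preliminary facts. The observability estimate is in Section \ref{obs}. Section \ref{ident} contains the identification theorems, and Section \ref{options} applies them to option prices. Section \ref{ex} treats skewed jumps. Proofs are given in the Appendix.

\textbf{General Notation:} We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2=L^2(\R)$, and $H^n$ for the corresponding Sobolev spaces. The class $C_b^2$ consists of the $C^2$ functions that are bounded together with their first two derivatives. ``Almost every'' refers to Lebesgue measure. Objects attached to a second model carry a tilde. Constants $C,c>0$ may change from line to line.

\section{Setup and assumptions}\label{setup}

All generators in this article satisfy the following condition.
\begin{enumerate}
\item[(S1)] The functions $a\geq0$ and $b$ are bounded and Borel, and $\nu$ is a Borel kernel from $\R$ to $\R\setminus\{0\}$ with $\sup_x\int(1\wedge z^2)\,\nu(x,dz)<\infty$.
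\end{enumerate}
A \emph{model} with generator $L$ is a c\`adl\`ag process $X$ with $X_0=0$ such that $f(X_t)-\int_0^tLf(X_s)ds$ is a martingale for every $f\in C_c^\infty(\R)$. Uniqueness in law is not assumed. By bounded pointwise approximation, the martingale property extends to $f\in C_b^2$. For such $f$ and $\lambda>0$ we thus have Dynkin's formulas
\begin{equation}\label{dynkin}
\E f(X_t)=f(0)+\int_0^t\E\,Lf(X_s)\,ds,\qquad f(0)=\int_0^\infty e^{-\lambda t}\,\E\,(\lambda-L)f(X_t)\,dt.
\end{equation}

A model is called \emph{regular} if it also satisfies the next two conditions.
\begin{enumerate}
\item[(S2)] The function $a$ is Lipschitz and $a_0:=\inf a>0$.
\item[(S3)] We have $\nu(x,dz)=c(x,|z|)h_0(dz)+\rho(x,dz)$, where
\begin{enumerate}
\item[(i)] $h_0$ is a symmetric measure on $[-1,1]\setminus\{0\}$ with $\int z^2h_0(dz)<\infty$, and $c:\R\times(0,1]\to[0,1]$ is Borel and is Lipschitz in $x$, uniformly in $z$;
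\item[(ii)] $\rho$ is a signed kernel with $|\rho|(x,dz)\leq h_1(dz)$ for all $x$, where $\int|z|\,h_1(dz)<\infty$.
\end{enumerate}
\end{enumerate}
The last condition is used only to identify the whole jump kernel.
\begin{enumerate}
\item[(S4)] We have $\nu(x,dz)=\nu(x,z)dz$, where $z\mapsto\nu(x,z)$ extends holomorphically to $\{\re z\neq0\}$ and
\[
\sup_{x\in\R}\ \sup_{|\re z|\geq\delta}|\nu(x,z)|<\infty\qquad\text{for every }\delta>0.
\]
\end{enumerate}

\begin{rem}\label{remS}\hfill
\begin{enumerate}
\item Condition (S4) holds whenever the jumps are \emph{completely monotone} (cf.\ \cite{Rogers}), that is, whenever $\nu(x,\pm z)=\int e^{-sz}m_\pm(x,ds)$ for $z>0$, with positive measures $m_\pm(x,\cdot)$ on $(0,\infty)$. Indeed, for $\re z\geq\delta$ we have $|\nu(x,z)|\leq\nu(x,\delta)\leq2\delta^{-1}\nu(x,[\delta/2,\delta])$, which is bounded by (S1). The other half-plane is treated in the same way.
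\item Conditions (S3) and (S4) hold for $\nu(x,\pm z)=c_\pm(x)e^{-M_\pm(x)z}z^{-1-\alpha_\pm(x)}$, $z>0$, if the parameters are bounded Borel functions with $\inf M_\pm>0$, $\alpha_\pm\geq-1$ and $\sup\alpha_\pm<1$. Here we take $h_0=0$. This covers the Kou and variance gamma kernels.
\item They also hold for the CGMY kernel, in which $c_+=c_-$ and $\alpha_+=\alpha_-$, if these two functions are Lipschitz and only $\sup\alpha_\pm<2$ is required. For $h_0$ take a multiple of $|z|^{-1-\bar\alpha}dz$ with $\sup\alpha_\pm<\bar\alpha<2$. The normal inverse Gaussian kernel is handled similarly.
\item The models of \cite{FL} with jump map $\gamma(x,r)=r$ are regular if the dominating density has a first moment at infinity and $\int_0^1r\sup_x|\nu(x,r)-\nu(x,-r)|\,dr<\infty$. The latter is automatic for index $\alpha<1$. The numerical example of \cite{FL} satisfies all of (S1)--(S4).
\end{enumerate}
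\end{rem}

\section{Notation and preliminary results}\label{prelim}

In this section and the next, $X$ is a regular model. To treat bounded payoffs by $L^2$ methods, we conjugate the generator by a weight:
\[
\varpi(x):=(1+x^2)^{1/2},\qquad \cL u:=\varpi^{-1}L(\varpi u),\qquad u\in H^2.
\]
For $z\in(0,1]$, put $c_z:=c(\cdot,z)$ and
\[
Q_zu(x):=\frac1z\int_{x-z/2}^{x+z/2}u(y)\,dy,\qquad \Delta_zu(x):=\frac{u(x+z/2)-u(x-z/2)}{z}=(Q_zu)'(x).
\]
On $L^2$, the operator $Q_z$ is a contraction and $\Delta_z$ is bounded and antisymmetric. Let $m(dz):=z^2h_0(dz)$ on $(0,1]$. For $\eps\in(0,1]$, let
\[
\eta(\eps):=\int_{|z|\leq\eps}z^2h_0(dz)+\int_{|z|\leq\eps}|z|\,h_1(dz),
\]
which tends to $0$ with $\eps$. The first lemma (proof in Appendix \ref{pfdecomp}) puts $\cL$ in divergence form.

\begin{lem}\label{decomp}
There is a bounded function $\beta$ such that, for every $\eps\in(0,1]$ and $u\in H^2$,
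\[
\cL u=A_\eps u+\beta u'+R_\eps u,\qquad A_\eps u:=(au')'+\int_{(0,\eps]}\Delta_z(c_zQ_zu')\,m(dz),
\]
where $\|R_\eps u\|\leq C\eta(\eps)\|u'\|+C_\eps\|u\|$ and $C$ does not depend on $\eps$. The operator $L$ has a decomposition of the same form.
\end{lem}

The second lemma (proof in Appendix \ref{pfsemigroup}) concerns the heat and wave equations for $\cL$.

\begin{lem}\label{semigroup}\hfill
\begin{enumerate}
\item For every $t>0$, the law of $X_t$ is absolutely continuous. For bounded Borel $g$, the function $t\mapsto\E g(X_t)$ is real analytic on $(0,\infty)$ and, for all large $\lambda$,
\begin{equation}\label{resolvent}
\int_0^\infty e^{-\lambda t}\,\E g(X_t)\,dt=\big((\lambda-\cL)^{-1}(g/\varpi)\big)(0).
\end{equation}
\item There is $\kappa_0\geq0$ with the following property. For every $g\in H^1$, the problem
\begin{equation}\label{wave}
u_{ss}=\cL u,\qquad u(0)=0,\qquad u_s(0)=g
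\end{equation}
has a solution in $C([0,\infty);H^2)\cap C^1([0,\infty);H^1)\cap C^2([0,\infty);L^2)$, which is linear in $g$ and satisfies
\begin{equation}\label{energy}
\|u(s)\|_{H^{n+1}}+\|u_s(s)\|_{H^n}\leq Ce^{\kappa_0s}\|g\|_{H^n},\qquad n=0,1.
\end{equation}
For $\re\zeta>\kappa_0$, the operator $\zeta^2-\cL:H^2\to L^2$ is invertible and $\int_0^\infty e^{-\zeta s}u(s)ds=(\zeta^2-\cL)^{-1}g$.
\end{enumerate}
\end{lem}

\section{An observability estimate for the marginal laws}\label{obs}

For $\kappa>0$, let $\cH:=L^2((0,\infty),e^{-2\kappa s}ds)$. The next result, proved in Appendix \ref{pfkey}, is the main technical step.

\begin{pro}\label{key}
Let $X$ be regular and let $\kappa$ be large enough.
\begin{enumerate}
\item For every bounded Borel $g$ there is a unique $Wg\in\cH$ such that
\begin{equation}\label{kannai}
\E g(X_t)=\frac1{\sqrt{\pi t}}\int_0^\infty e^{-s^2/(4t)}\,Wg(s)\,ds,\qquad t>0.
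\end{equation}
It satisfies
\begin{equation}\label{upper}
\|Wg\|_{\cH}\leq C\|g/\varpi\|\leq C'\sup|g|.
\end{equation}
\item For every $R>0$ there are $\ell>0$ and $C_R<\infty$ with the following property. If $J$ is an interval of length at most $\ell$, contained in $[0,R]$ or in $[-R,0]$, and $g$ vanishes outside $J$, then
\begin{equation}\label{lower}
\|g\|\leq C_R\|Wg\|_{\cH}.
\end{equation}
\end{enumerate}
\end{pro}

\begin{rem}\hfill
\begin{enumerate}
\item For $L=d^2/dx^2$ we have $Wg(s)=(g(s)+g(-s))/2$. Odd payoffs are invisible, which is why $J$ must lie on one side of the origin.
\item The transform in (\ref{kannai}) sends $s^{2n}/(2n)!$ to $t^n/n!$. Formally, then, $Wg$ is a Borel-type transform of a small-time expansion such as (\ref{expansion}). The expansion describes $Wg$ near $s=0$. In contrast, (\ref{lower}) relies on the waves that travel from $x\in J$ to the origin and arrive at about the time $s=|\int_0^xa^{-1/2}|$.
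\end{enumerate}
\end{rem}

\section{The identification of the generator from tail probabilities}\label{ident}

Let $X$ and $\tilde X$ be two models, let $I$ be an open interval and let $\mathcal T\subset(0,\infty)$. Suppose that
\begin{equation}\label{data}
\PP[X_t\geq y]=\PP[\tilde X_t\geq y],\qquad t\in\mathcal T,\quad y\in I.
\end{equation}
We consider two observation schemes.
\begin{enumerate}
\item[(O1)] Both models are regular, $I$ is arbitrary, and $\mathcal T$ has an accumulation point in $(0,\infty)$.
\item[(O2)] The model $X$ is regular, $\tilde X$ is arbitrary, $I=\R$, and $\mathcal T$ is a nonempty open interval.
\end{enumerate}
Both theorems of this section follow from the inequality below (proof in Appendix \ref{pfcompare}). Its right-hand side involves only jumps into the support of $f$ from outside $J$, and no derivatives of $f$.

\begin{lem}\label{compare}
Assume (\ref{data}) and either (O1) or (O2). Let $y_0\in I\setminus\{0\}$ and let $J$ be a sufficiently short open interval centered at $y_0$. Then, for all complex-valued $f\in C_c^\infty(J)$,
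\begin{equation}\label{star}
\|(L-\tilde L)f\|_{L^2(J)}\leq C\sup_{x\notin J}\big(|Lf(x)|+|\tilde Lf(x)|\big).
\end{equation}
\end{lem}

We can now state the main result, which is proved in Appendix \ref{pfmain}.

\begin{thrm}\label{main}
Assume (\ref{data}) and either (O1) or (O2). Suppose that both jump kernels are completely monotone or, more generally, satisfy (S4). Then, for almost every $x\in I$,
\[
a(x)=\tilde a(x),\qquad b(x)=\tilde b(x),\qquad \nu(x,z)=\tilde\nu(x,z)\quad\text{for all }z\neq0.
\]
\end{thrm}

The second theorem, proved in Appendix \ref{pfsymbol}, does not use (S4). Recall that the symbol of $L$ is
\[
\psi(x,\xi):=a(x)\xi^2-ib(x)\xi+\int\big(1-e^{i\xi z}+\one_{\{|z|\leq1\}}i\xi z\big)\nu(x,dz).
\]

\begin{thrm}\label{symbol}
Assume (\ref{data}) and either (O1) or (O2).
\begin{enumerate}
\item We have $a=\tilde a$ almost everywhere on $I$. Moreover, for every compact $K\subset I\setminus\{0\}$,
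\begin{equation}\label{symbolbound}
\sup_{\xi\in\R}\int_K|\psi(x,\xi)-\tilde\psi(x,\xi)|^2dx<\infty.
\end{equation}
\item Suppose also that both kernels have densities that are smooth in $z\neq0$, and that each $z$-derivative, of any order $n\geq0$, is bounded on $\R\times\{|z|\geq\delta\}$ for every $\delta>0$. Then, for almost every $x\in I$, the function $\nu(x,\cdot)-\tilde\nu(x,\cdot)$ extends to a $C^\infty$ function on $\R$.
\end{enumerate}
\end{thrm}

\begin{rem}\hfill
\begin{enumerate}
\item In the setting of part 2, the data determine the whole singularity of $\nu(x,z)$ at $z=0$. In particular, they determine the Blumenthal--Getoor index at almost every $x\in I$. The smooth remainder is not determined in general; see Theorem \ref{example}-1.
\item The recovery of the volatility is constructive. Let $J\subset I$ be as in Proposition \ref{key}. The data determine $W$ on $L^2(J)$, and by (\ref{lower}) this operator has a bounded least-squares left inverse $W_J^\dagger:\cH\to L^2(J)$. Let $f_\xi(x):=\varphi(x)e^{i\xi x}$ with $\varphi\in C_c^\infty(J)$. The data also determine $W(Lf_\xi)$, because $\E\,Lf_\xi(X_t)=\partial_t\E f_\xi(X_t)$. As $\xi\to\infty$, the function $\xi^{-2}Lf_\xi+af_\xi$ tends to $0$ boundedly and pointwise. Hence (\ref{upper}) gives
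\[
a\varphi=-\lim_{\xi\to\infty}\xi^{-2}e^{-i\xi x}\,W_J^\dagger W(Lf_\xi)\qquad\text{in }L^2(J).
\]
This is a counterpart of Dupire's formula that requires no knowledge of the jumps.
\item These are statements about exact data. Inverting (\ref{kannai}) is severely ill-posed, so a numerical method would still require regularization.
\end{enumerate}
\end{rem}

\section{The calibration to call option prices}\label{options}

We take the interest rate to be $0$ and the spot price to be $1$. A model is \emph{risk-neutral} if
\begin{equation}\label{rn}
\sup_x\int_{z>1}e^z\nu(x,dz)<\infty,\qquad a(x)+b(x)+\int\big(e^z-1-\one_{\{|z|\leq1\}}z\big)\nu(x,dz)=0\quad\text{for all }x.
\end{equation}
Then $e^X$ is a positive local martingale, so the prices (\ref{call}) are finite. Their left derivative in $k$ is $-e^k\PP[X_t\geq k]$. Theorems \ref{main} and \ref{symbol} therefore give the following at once.

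\begin{coro}\label{dupire}
Suppose that two regular risk-neutral models have the same call prices on a nonempty open rectangle $(T_1,T_2)\times I$ of maturities and log-strikes. Then they have the same local volatility on $I$. If both have completely monotone jumps, then $\nu(x,\cdot)=\tilde\nu(x,\cdot)$ for almost every $x\in I$.
\end{coro}

The next corollary (proof in Appendix \ref{pflocallevy}) does not require complete monotonicity. Its first part concerns the time-homogeneous local L\'evy models of \cite{CGMY} with a local volatility added. It covers, for instance, Gaussian jumps with a state-dependent intensity.

\begin{coro}\label{locallevy}
Let $X$ and $\tilde X$ be risk-neutral models with the same call prices for all strikes and all maturities in some interval $(0,T)$. Suppose that $X$ is regular.
\begin{enumerate}
\item Suppose that $\nu(x,dz)=\gamma(x)h(dz)$ and $\tilde\nu(x,dz)=\tilde\gamma(x)\tilde h(dz)$, where $h\neq0$ and the functions $\gamma,\tilde\gamma$ are bounded, continuous at $0$, and normalized by $\gamma(0)=\tilde\gamma(0)=1$. Then $h=\tilde h$, and $a=\tilde a$ and $\gamma=\tilde\gamma$ almost everywhere.
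\item If $\nu=0$, then $\tilde a(x)=a(x)$ and $\tilde\nu(x,\cdot)=0$ for almost every $x$.
\end{enumerate}
\end{coro}

\section{An example with skewed jumps of infinite variation}\label{ex}

Let $X$ be the risk-neutral L\'evy process with constant $a=\sigma^2/2>0$ and L\'evy density
\begin{equation}\label{ts}
h(z)=c_+\frac{e^{-Mz}}{z^{1+\alpha}}\one_{\{z>0\}}+c_-\frac{e^{-G|z|}}{|z|^{1+\alpha}}\one_{\{z<0\}},\qquad c_\pm>0,\quad G>0,\quad M>1.
\end{equation}
It is regular if $\alpha<1$, and also if $\alpha<2$ and $c_+=c_-$. We call a risk-neutral model $\tilde X$ a \emph{twin} of $X$ if $\tilde X_t$ and $X_t$ have the same law for every $t\geq0$. Twins assign the same price to every European option. The following theorem is proved in Appendix \ref{pfexample}.

\begin{thrm}\label{example}
Let $\alpha\in[1,2)$.
\begin{enumerate}
\item There is a twin with $\tilde a=a$ whose jump density satisfies $h(z)/2\leq\tilde\nu(x,z)\leq2h(z)$ and differs from $h(z)$ on a nonempty open set of $(x,z)$. If $c_+=c_-$, this twin is regular.
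\item If $c_->c_+$, every twin has $\tilde a=a$ almost everywhere on $(0,\infty)$.
\item Let $c_->c_+$. Put $y_\alpha:=0$ if $\alpha>1$, and $y_1:=8\sigma^2/(c_--c_+)$. For every real $\varphi\in C_c^\infty((-\infty,-y_\alpha))$ and all small enough $|\eps|$, there is a twin with
\[
\tilde a=a+\eps\varphi,\qquad h(z)/2\leq\tilde\nu(x,z)\leq2h(z).
\]
\end{enumerate}
The twins in parts 1 and 3 solve well-posed martingale problems, and so are time-homogeneous Markov processes.
\end{thrm}

Part 1 shows that (S4) cannot be omitted from Theorem \ref{main}. Part 3 shows that (S3) cannot be omitted from Theorem \ref{symbol}, and that $\alpha=1$ is the exact threshold in the family (\ref{ts}). We do not know whether Theorem \ref{main} remains true without (S3) when both models have completely monotone jumps.

\appendix

\section{Proofs}

\subsection{Lemma \ref{decomp}}\label{pfdecomp}

We begin with $L$. The kernel $c(x,|z|)h_0(dz)$ contributes $\int_{(0,1]}c_z\Delta_z^2u\,m(dz)$. The part with $z>\eps$ is a bounded operator on $L^2$. For $z\leq\eps$ we use $\Delta_zu=Q_zu'$ and the identity
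\begin{equation}\label{comm}
\big(\Delta_z(\phi v)-\phi\Delta_zv\big)(x)=\frac{\phi(x+\frac z2)-\phi(x)}{z}\,v(x+\tfrac z2)+\frac{\phi(x)-\phi(x-\frac z2)}{z}\,v(x-\tfrac z2).
\end{equation}
With $\phi=c_z$, it gives $\|c_z\Delta_z^2u-\Delta_z(c_zQ_zu')\|\leq C\|u'\|$. The integral of this error over $(0,\eps]$ is at most $C\eta(\eps)\|u'\|$.

The kernel $\rho$ contributes a bounded drift and the term $\int(u(x+z)-u(x))\rho(x,dz)$. By Minkowski's inequality, the norm of that term is at most
\[
\int\|u(\cdot+z)-u\|\,h_1(dz)\leq\eta(\eps)\|u'\|+2h_1(\{|z|>\eps\})\|u\|.
\]
Since $au''=(au')'-a'u'$, this proves the claim for $L$. Next,
\[
\cL u=Lu+\frac{L\varpi}{\varpi}u+\frac{2a\varpi'}{\varpi}u'+\int\frac{\varpi(x+z)-\varpi(x)}{\varpi(x)}\big(u(x+z)-u(x)\big)\nu(x,dz).
\]
The function $L\varpi$ is bounded, because $\varpi'$ and $\varpi''$ are bounded and $\int|z|h_1(dz)<\infty$. The fraction under the integral is at most $|z|$ in absolute value, and $\nu\leq h_0+h_1$. Hence the last term has norm at most $\eta(\eps)\|u'\|+C_\eps\|u\|$. \hfill$\blacksquare$

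\subsection{Lemma \ref{semigroup}}\label{pfsemigroup}

The operator $u\mapsto(au')'$ is self-adjoint with domain $H^2$. The integral term of $A_1$ is symmetric. Splitting it at $z=\eps$ bounds its value at $u$ by $C\eta(\eps)\|u\|_{H^2}+C_\eps\|u\|$. By the Kato--Rellich theorem, $A_1$ is self-adjoint with domain $H^2$. Moreover,
\begin{equation}\label{coercive}
a_0\|u'\|^2\leq-\langle A_1u,u\rangle\leq C\|u'\|^2,\qquad \|(\cL-A_1)u\|\leq C\|u\|_{H^1}.
\end{equation}

Equip $H^1$ with the equivalent norm $\|(1-A_1)^{1/2}u\|$. The operator $(u,p)\mapsto(p,(A_1-1)u)$ is then skew-adjoint on $H^1\times L^2$, with domain $H^2\times H^1$. By (\ref{coercive}), the operator $(u,p)\mapsto(p,\cL u)$ is a bounded perturbation of it, and so generates a strongly continuous semigroup. Applying this semigroup and its resolvent to $(0,g)$ proves part 2.

By (\ref{coercive}) again, $\cL-A_1$ has relative bound $0$ with respect to $A_1$. Hence $\cL$, with domain $H^2$, generates an analytic semigroup on $L^2$. The same is true of $L$. These two perturbation theorems can be found in \cite[Chapter III]{EN}.

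It remains to relate $e^{t\cL}$ to $X$. Write $U_\lambda g$ for the left-hand side of (\ref{resolvent}). For $0\leq g\in C_c(\R)$, let $f:=\frac12e^{-|\cdot|}*g$. Then $f''=f-g$, and both $f$ and $|f'|$ lie between $0$ and $\|g\|_{L^1}$. In particular $f''\leq\|g\|_{L^1}$, so Taylor's formula gives $Lf\leq C\|g\|_{L^1}-a_0g$. By (\ref{dynkin}), $U_\lambda g\leq C_\lambda\|g\|_{L^1}$.

The finite measure $U_\lambda$ therefore has a bounded density, which belongs to $L^2$. It follows that the identity $f(0)=U_\lambda(\lambda-L)f$ extends from $C_c^\infty$ to $H^2$. For $g\in C_c^\infty$ and large $\lambda$, take $f=(\lambda-L)^{-1}g$. Since $(\lambda-\cL)(f/\varpi)=g/\varpi$ and $\varpi(0)=1$, we obtain (\ref{resolvent}). By right-continuity and the uniqueness of Laplace transforms,
\begin{equation}\label{heat}
\E g(X_t)=\big(e^{t\cL}(g/\varpi)\big)(0),\qquad t>0.
\end{equation}
The right-hand sides of (\ref{resolvent}) and (\ref{heat}) are bounded linear functionals of $g/\varpi\in L^2$. So $U_\lambda$ and the law of $X_t$ have densities in $\varpi^{-1}L^2$, and both identities extend to all bounded Borel $g$. Analyticity follows because $t\mapsto e^{t\cL}(g/\varpi)$ is analytic with values in $H^2$. \hfill$\blacksquare$

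\subsection{Proposition \ref{key}}\label{pfkey}

It suffices to treat real functions. Fix $\kappa>\kappa_0$ with $\kappa\geq1+a_0^{-1/2}\sup|\beta|$. Constants denoted by $C$, and those implicit in $O(\cdot)$, may depend on $\kappa$ but not on $g$, $\eps$, $y$ or $J$.

Let $g\in H^1$, let $u$ solve (\ref{wave}), and put $p:=u_s$ and $q:=u_x$. For any $\eps\in(0,1]$, Lemma \ref{decomp} gives
\begin{equation}\label{system}
p_s=(aq)_x+\beta q+F,\qquad q_s=p_x,\qquad F:=\int_{(0,\eps]}\Delta_z(c_zQ_zq)\,m(dz)+R_\eps u,
\end{equation}
with $p=g$ and $q=0$ at $s=0$. We regard functions of $(s,x)$ as $\cH$-valued functions of $x$, and define
\[
e(x):=\|p\|_{\cH}^2+a\|q\|_{\cH}^2,\qquad j(x):=\langle p,q\rangle_{\cH},\qquad e^*:=\sup_xe(x),\qquad U^2:=\int_\R\|u\|_{\cH}^2\,dx.
\]
By (\ref{energy}) with $n=1$, we have $p,q\in H^1(\R;\cH)$. Thus $e$ and $j$ are absolutely continuous and vanish at infinity, and $e^*<\infty$. By (\ref{energy}) with $n=0$ and the choice of $\kappa$,
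\begin{equation}\label{basic}
\int_\R e\,dx+U^2\leq C\|g\|^2,\qquad |j|\leq\frac{e}{2\sqrt{a_0}},\qquad 2\kappa e-2\beta j\geq e.
\end{equation}

\noindent\textbf{Step 1: the nonlocal terms.} We claim that, for $v\in\{p,q\}$ and every $y\in\R$,
\begin{equation}\label{err}
\Big|\int_{-\infty}^y\langle v,F\rangle_{\cH}\,dx\Big|\leq\cE:=C\eta(\eps)\big(e^*+\|g\|^2\big)+C_\eps\|g\|\,U.
\end{equation}
The term $R_\eps u$ obeys this bound by Lemma \ref{decomp}, (\ref{basic}) and the Cauchy--Schwarz inequality. For the other term, let $\phi:=\one_{(-\infty,y)}$. Since $\Delta_z$ is antisymmetric,
\[
-\int\phi\,\langle v,\Delta_z(c_zQ_zq)\rangle_{\cH}\,dx=\int c_z\langle\Delta_z(\phi v)-\phi\Delta_zv,\,Q_zq\rangle_{\cH}\,dx+\int_{-\infty}^yc_z\langle\Delta_zv,Q_zq\rangle_{\cH}\,dx=:I_1+I_2.
\]
Minkowski's inequality gives $\|Q_zq\|_{\cH}\leq Q_z(\|q\|_{\cH})$. Therefore
\[
\sup_x\|Q_zq\|_{\cH}^2\leq Ce^*,\qquad \int\|Q_zq\|_{\cH}^2dx\leq C\|g\|^2.
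\]
By (\ref{comm}), the function $\Delta_z(\phi v)-\phi\Delta_zv$ vanishes for $|x-y|>z/2$, and its $\cH$-norm is at most $Cz^{-1}\sqrt{e^*}$. Hence $|I_1|\leq Ce^*$.

If $v=p$, then $\Delta_zp=\partial_sQ_zq$, and integration by parts in $s$ gives
\[
I_2=\kappa\int_{-\infty}^yc_z\|Q_zq\|_{\cH}^2\,dx.
\]
If $v=q$, then $\Delta_zq=\partial_xQ_zq$, and integration by parts in $x$ gives
\[
I_2=\frac12\big(c_z\|Q_zq\|_{\cH}^2\big)(y)-\frac12\int_{-\infty}^yc_z'\|Q_zq\|_{\cH}^2\,dx.
\]
In both cases $|I_1|+|I_2|\leq C(e^*+\|g\|^2)$, uniformly in $z$. Integrating against $m(dz)$ over $(0,\eps]$ proves (\ref{err}).

\medskip\noindent\textbf{Step 2: energy and momentum.} Multiplying the first equation of (\ref{system}) by $2p$ and by $2q$ gives
\begin{align*}
(p^2+aq^2)_s&=2(apq)_x+2\beta pq+2pF,\\
(2pq)_s&=(p^2+aq^2)_x+(a'+2\beta)q^2+2qF.
\end{align*}
We integrate against $e^{-2\kappa s}ds\,dx$ over $(0,\infty)\times(-\infty,y)$ and use (\ref{err}). The result is
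\begin{align}
\int_{-\infty}^y(2\kappa e-2\beta j)\,dx-2a(y)j(y)&=\int_{-\infty}^yg^2dx+O(\cE),\label{En}\\
e(y)&=\int_{-\infty}^y\big(4\kappa j-(a'+2\beta)\|q\|_{\cH}^2\big)dx+O(\cE).\label{Mo}
\end{align}
The integrand in (\ref{Mo}) is bounded in absolute value by $Ce$.

\medskip\noindent\textbf{Step 3: proof of part 1.} By (\ref{Mo}) and (\ref{basic}), $e^*\leq C\eta(\eps)e^*+C_\eps\|g\|^2$. Choosing $\eps$ small, we get
\begin{equation}\label{estar}
e^*\leq C\|g\|^2.
\end{equation}
Thus $\mathcal Og:=p(\cdot,0)$ extends to a bounded operator $\mathcal O:L^2\to\cH$. By Lemma \ref{semigroup}-2 and density,
\[
\int_0^\infty e^{-\zeta s}\,\mathcal Og(s)\,ds=\zeta\big((\zeta^2-\cL)^{-1}g\big)(0),\qquad g\in L^2,\quad\zeta>\kappa.
\]
For bounded Borel $g$, put $Wg:=\mathcal O(g/\varpi)$. Then (\ref{upper}) holds. Recall that
\[
\int_0^\infty e^{-\zeta^2t}(\pi t)^{-1/2}e^{-s^2/(4t)}dt=\zeta^{-1}e^{-\zeta s}.
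\]
Together with (\ref{resolvent}), this shows that the two sides of (\ref{kannai}) have the same Laplace transform. Both are continuous on $(0,\infty)$, so they are equal. The same formula shows that (\ref{kannai}) determines the Laplace transform of $Wg$, which gives uniqueness.

\medskip\noindent\textbf{Step 4: $U$ is small for short intervals.} Let $g\in H^1$ vanish outside an interval $J$ of length $|J|\leq1$. Fix a large $\lambda$ and put $v:=(\lambda-\cL)^{-1}g$. By (\ref{coercive}),
\[
c\|v\|_{H^1}^2\leq\langle g,v\rangle\leq\|g\|_{L^1}\sup|v|\leq|J|^{1/2}\|g\|\,\|v\|_{H^1}.
\]
Let $\zeta=\kappa+ik$ with $k\in\R$. The operator $\zeta(\zeta^2-\cL)^{-1}$ maps the initial velocity in (\ref{wave}) to the Laplace transform of $u_s$. By (\ref{energy}), the norm of $(\zeta^2-\cL)^{-1}$ on $L^2$ is therefore at most $C/|\zeta|$. The identity $(\zeta^2-\cL)^{-1}g=v+(\lambda-\zeta^2)(\zeta^2-\cL)^{-1}v$ then gives $\|(\zeta^2-\cL)^{-1}g\|\leq C|\zeta||J|^{1/2}\|g\|$. By Plancherel's theorem,
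\[
U^2=\frac1{2\pi}\int_\R\|(\zeta^2-\cL)^{-1}g\|^2dk\leq C\|g\|^2\int_\R\min\big(|J||\zeta|^2,|\zeta|^{-2}\big)dk\leq C|J|^{1/4}\|g\|^2.
\]
Combining this with (\ref{estar}), we obtain, for every $\eps\in(0,1]$,
\begin{equation}\label{small}
\cE\leq\big(C\eta(\eps)+C_\eps|J|^{1/8}\big)\|g\|^2.
\end{equation}

\medskip\noindent\textbf{Step 5: proof of part 2.} Suppose in addition that $J\subset[0,R]$, and let $\omega:=\|\mathcal Og\|_{\cH}$. Then $|j(0)|\leq C\omega\sqrt{e(0)}$. Since $g$ vanishes on $(-\infty,0)$, equation (\ref{En}) at $y=0$ and (\ref{basic}) give
\[
\int_{-\infty}^0e\,dx\leq C\omega\sqrt{e(0)}+C\cE.
\]
By (\ref{Mo}) at $y=0$, the same bound holds for $e(0)$. Hence $e(0)\leq C(\omega^2+\cE)$.

For $y>0$, we subtract (\ref{Mo}) at $0$ from (\ref{Mo}) at $y$ and find $e(y)\leq e(0)+C\cE+C\int_0^ye\,dx$. Gronwall's lemma gives $\sup_{[0,R]}e\leq C_R(\omega^2+\cE)$. Subtracting (\ref{En}) at $0$ from (\ref{En}) at $R$ now yields
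\[
\|g\|^2\leq C_R(\omega^2+\cE).
\]
By (\ref{small}), we can choose first $\eps$ and then $\ell$ so that $C_R\cE\leq\|g\|^2/2$ whenever $|J|\leq\ell$. Then $\|g\|^2\leq2C_R\|\mathcal Og\|_{\cH}^2$. By density this holds for all $g\in L^2(J)$, and applying it to $g/\varpi$ proves (\ref{lower}). For $J\subset[-R,0]$, we apply the result to the regular model $-X$. \hfill$\blacksquare$

\subsection{Lemma \ref{compare}}\label{pfcompare}

Put $D:=L-\tilde L$. Take $J\subset I\setminus\{0\}$ so short that (\ref{lower}) applies to it, and let $g:=\one_JDf$. By (\ref{data}), the laws of $X_t$ and $\tilde X_t$ agree on Borel subsets of $I$ for $t\in\mathcal T$.

Under (O1), this agreement extends to all $t>0$ by the analyticity in Lemma \ref{semigroup}. In particular $\E f(X_t)=\E f(\tilde X_t)$, so (\ref{dynkin}) gives $\E\,Lf(X_t)=\E\,\tilde Lf(\tilde X_t)$. We also have $\E(\one_J\tilde Lf)(X_t)=\E(\one_J\tilde Lf)(\tilde X_t)$. Subtracting these identities gives
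\[
\E g(X_t)=\E(\one_{J^c}\tilde Lf)(\tilde X_t)-\E(\one_{J^c}Lf)(X_t),\qquad t>0.
\]
Use the same $\kappa$ for both models. Since the transform in (\ref{kannai}) is injective on $\cH$, we have $Wg=\tilde W(\one_{J^c}\tilde Lf)-W(\one_{J^c}Lf)$. Now (\ref{lower}) and (\ref{upper}) give (\ref{star}).

Under (O2), formula (\ref{dynkin}) gives $\E\,Lf(X_t)=\E\,\tilde Lf(\tilde X_t)=\E\,\tilde Lf(X_t)$ for almost every $t\in\mathcal T$ and any given $f\in C_b^2$. The function $Df$ is bounded and Borel, so analyticity for $X$ alone yields
\begin{equation}\label{null}
\E\,Df(X_t)=0,\qquad t>0,\quad f\in C_b^2.
\end{equation}
Thus $Wg=-W(\one_{J^c}Df)$, and we conclude as before. \hfill$\blacksquare$

\subsection{Theorem \ref{main}}\label{pfmain}

Fix $y_0\in I\setminus\{0\}$. Choose $\delta>0$ so small that (\ref{star}) holds for the first of the intervals
\begin{equation}\label{intervals}
J:=(y_0-4\delta,y_0+4\delta),\qquad J':=(y_0-3\delta,y_0+3\delta),\qquad E:=[y_0-\delta,y_0+\delta].
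\end{equation}
It suffices to prove the claim for almost every $x\in E$. Put $D:=L-\tilde L$ and $k(x,y):=\nu(x,y-x)-\tilde\nu(x,y-x)$.

Let $\mathcal B$ be the Banach space of bounded functions from $J^c$ to $\CC^2$. For $y$ in the vertical strip $S:=\{\re y\in J'\}$, define
\[
K_y:=\big(\nu(x,y-x),\,\tilde\nu(x,y-x)\big)_{x\in J^c}.
\]
Here $|\re(y-x)|>\delta$. By (S4) and Cauchy's estimates, $y\mapsto K_y$ is a bounded holomorphic map from $S$ to $\mathcal B$. For $f\in C_c^\infty(J')$, we have
\[
(Lf,\tilde Lf)\big|_{J^c}=\int f(y)K_y\,dy.
\]

Fix $\varphi\in L^2(E)$. By (\ref{star}), the linear functional that sends $\int f(y)K_ydy$ to $\int_E\varphi\,Df\,dx$ is well defined and bounded on a subspace of $\mathcal B$. By the Hahn--Banach theorem it extends to a bounded functional $\Lambda$ on $\mathcal B$. The function $F_0(y):=\Lambda(K_y)$ is bounded and holomorphic on $S$, and
\begin{equation}\label{F0}
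\int_E\varphi(x)Df(x)\,dx=\int f(y)F_0(y)\,dy,\qquad f\in C_c^\infty(J').
\end{equation}
On the other hand, by (S4), the function
\[
F_1(y):=\int_E\varphi(x)k(x,y)\,dx
\]
is holomorphic on $\{|\re y-y_0|>\delta\}$ and bounded on $\{|\re y-y_0|\geq2\delta\}$.

If $f$ is supported in $J'\setminus E$, then $Df(x)=\int f(y)k(x,y)dy$ for $x\in E$. So (\ref{F0}) gives $F_0=F_1$ on $J'\setminus E$, and hence on both vertical strips over this set. Together, $F_0$ and $F_1$ define a bounded entire function, which is constant by Liouville's theorem. By (S1), $F_1$ is integrable over $(y_0+2\delta,\infty)$. The constant is therefore $0$.

Since $\varphi$ is arbitrary, $F_1=0$ implies that, for almost every $x\in E$, $k(x,y)=0$ for all rational $y\notin E$. The function $k(x,\cdot)$ is analytic on each side of $x$, so $\nu(x,\cdot)=\tilde\nu(x,\cdot)$. Likewise, $F_0=0$ implies that $Df=0$ almost everywhere on $E$, for each $f\in C_c^\infty(J')$. Taking $f(x)=x$ near $E$, and then $f(x)=x^2$ near $E$, gives $b=\tilde b$ and $a=\tilde a$ almost everywhere on $E$. \hfill$\blacksquare$

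\subsection{Theorem \ref{symbol}}\label{pfsymbol}

We keep the notation (\ref{intervals}) and $D=L-\tilde L$. Choose $\varphi\in C_c^\infty(J')$ equal to $1$ on $[y_0-2\delta,y_0+2\delta]$, and put $f_\xi(x):=\varphi(x)e^{i\xi x}$. For $x\notin J$, we have $|Lf_\xi(x)|\leq C\nu(x,\{|z|\geq\delta\})\leq C$. For $x\in E$,
\[
Lf_\xi(x)+e^{i\xi x}\psi(x,\xi)=\int_{|z|\geq\delta}\big(\varphi(x+z)-1\big)e^{i\xi(x+z)}\nu(x,dz),
\]
which is also bounded uniformly in $x$ and $\xi$. The same bounds hold for $\tilde L$. Hence (\ref{star}) gives (\ref{symbolbound}) for $K=E$, and a finite covering gives it for general $K$. Since $\xi^{-2}\psi(x,\xi)\to a(x)$ as $\xi\to\infty$, Fatou's lemma shows that $a=\tilde a$ almost everywhere on $I$.

Under the hypothesis of part 2, integration by parts shows that the right-hand side of (\ref{star}) for $f=f_\xi$ is $O(|\xi|^{-n})$ for every $n$. By Fubini's theorem, for almost every $x\in E$,
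\[
\int(1+|\xi|)^n|Df_\xi(x)|^2d\xi<\infty\qquad\text{for all }n.
\]
The function $\xi\mapsto Df_\xi(x)$ is the Fourier transform of the compactly supported distribution $f\mapsto D(\varphi f)(x)$. That distribution is therefore a smooth function. Near $x$, and away from $x$ itself, it equals $y\mapsto\nu(x,y-x)-\tilde\nu(x,y-x)$. \hfill$\blacksquare$

\subsection{Corollary \ref{locallevy}}\label{pflocallevy}

Scheme (O2) applies. Hence $a=\tilde a$ almost everywhere and (\ref{null}) holds. Null sets can be ignored, because $X_t$ has a density.

For part 1, let $f\in C_c^\infty(\R\setminus\{0\})$. The function $Lf$ is bounded and is continuous at $0$. By (\ref{dynkin}), $t^{-1}\E f(X_t)\to Lf(0)=\int f\,dh$ as $t\to0$. The same holds for $\tilde X$, so $h=\tilde h$. By (\ref{rn}), for almost every $x$,
\[
(L-\tilde L)e^{i\xi x}=(\gamma-\tilde\gamma)(x)\,\chi(\xi)e^{i\xi x},\qquad \chi(\xi):=\int\big(e^{i\xi z}-1-i\xi(e^z-1)\big)h(dz).
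\]
Since $h\neq0$, we have $\re\chi<0$ outside a countable set. By (\ref{null}), the Fourier transform of the finite signed measure $(\gamma-\tilde\gamma)(x)\PP[X_t\in dx]$ vanishes for every $t>0$. Hence $W(\one_J(\gamma-\tilde\gamma))=0$ for every interval $J$, and (\ref{lower}) gives $\gamma=\tilde\gamma$ almost everywhere.

For part 2, take $f(x):=1/(1+e^x)$. By (\ref{rn}), for almost every $x$,
\[
g(x):=(\tilde L-L)f(x)=\int\big(f(x+z)-f(x)-(e^z-1)f'(x)\big)\tilde\nu(x,dz).
\]
The integrand is strictly positive for $z\neq0$, because $f$ is a strictly convex function of $e^x$. By (\ref{null}), $\E(\one_Jg)(X_t)=0$ for every interval $J$ and every $t>0$. Then (\ref{lower}) gives $g=0$ almost everywhere, which proves the claim. \hfill$\blacksquare$

\subsection{Theorem \ref{example}}\label{pfexample}

Write $\E e^{\theta X_t}=e^{t\Phi(\theta)}$ for $\theta=r+i\xi$ in the closed strip $\mathbb S:=\{-G\leq r\leq M\}$. Up to an affine function with real coefficients,
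\[
\Phi(\theta)=a\theta^2+c_+P(M-\theta)+c_-P(G+\theta),\qquad P(w):=\begin{cases}\Gamma(-\alpha)w^\alpha,&\alpha>1,\\ w\log w,&\alpha=1.\end{cases}
\]
This formula extends $\Phi$ holomorphically to $\CC\setminus\R$, with $\Phi(\bar\theta)=\overline{\Phi(\theta)}$ and $\Phi'(\theta)=2a\theta+o(|\theta|)$ as $|\theta|\to\infty$. Also, $\re\Phi(i\xi)\leq-a\xi^2$, and $\re\Phi$ is bounded above on $\mathbb S$. As $\xi\to+\infty$ with $r=O(\log\xi)$,
\begin{equation}\label{imPhi}
\im\Phi(r+i\xi)=\begin{cases}\Gamma(-\alpha)\sin(\pi\alpha/2)(c_--c_+)\xi^\alpha+o(\xi^\alpha),&\alpha>1,\\ 2ar\xi+(c_--c_+)\xi\log\xi+O(\xi),&\alpha=1.\end{cases}
\end{equation}
Note that $\Gamma(-\alpha)>0$ for $\alpha\in(1,2)$. We prove part 3 in Steps 1--4, part 1 in Step 5 and part 2 in Step 6.

\medskip\noindent\textbf{Step 1: a region where $\Phi$ is injective.} Let $c_->c_+$. Choose $y_*>y_\alpha$ such that $\varphi$ is supported in $(-\infty,-y_*]$. Choose $B$ with $By_*>8$ and, if $\alpha=1$, also $2aB<c_--c_+$. This is possible by the definition of $y_1$. Put
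\[
V_T:=\{r+i\xi:\ |\xi|\geq T,\ -B\log|\xi|\leq r\leq M+1\}.
\]
For $T_0$ large, (\ref{imPhi}) gives $\im\Phi>0$ on the upper half of $V_{T_0}$. We also have $\im\Phi'\geq1$ there. This upper half is convex, so any two of its points satisfy
\begin{equation}\label{mean}
\Phi(\theta')-\Phi(\theta)=(\theta'-\theta)\,d\qquad\text{for some $d$ with }\im d>0.
\end{equation}
Hence $\Phi$ is injective on $V_{T_0}$. We may assume that $B\log T_0\geq G+2$.

Choose $T>T_0$ so large that $\Phi(V_T)$ does not meet the compact set $\Phi(\mathbb S\cap\{|\xi|\leq T_0\})$. Put $V:=V_T$, and let
\[
\Sigma:=\{\Phi(M+1+i\xi):|\xi|\geq T\}.
\]
The set $\Sigma$ is closed and consists of two unbounded curves. By injectivity and the choice of $T$, it does not meet $\Phi(\mathbb S)$.

For large $\xi$, the vertical segment joining $\Phi(-i\xi)$ to $\Phi(i\xi)$ also avoids $\Sigma$. If it did not, then by symmetry $\Phi(\theta')-\Phi(i\xi)=i\tau$ for some $\tau\leq0$ and some $\theta'$ in the upper half of $V$ with $\re\theta'=M+1$. By (\ref{mean}), $M+1=\re(i\tau/d)=\tau\im d/|d|^2\leq0$, which is impossible.

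\medskip\noindent\textbf{Step 2: a $\bar\partial$-correction.} Let $\mathcal F$ be the Banach space of functions $F$ holomorphic on $\{\re\theta<M+2\}$ with
\[
\|F\|_{\mathcal F}:=\sup\,(1+|\theta|)^{-3}e^{-y_*\re\theta}|F(\theta)|<\infty.
\]
The construction that follows is linear in $F\in\mathcal F$, and all bounds are uniform for $\|F\|_{\mathcal F}\leq1$.

Let $\chi_0$ be smooth, equal to $0$ on $(-\infty,1/2]$ and to $1$ on $[1,\infty)$. Put $\chi(\theta):=\chi_0(r+B\log|\xi|)\chi_0(|\xi|-T)$. Define $H_0:=0$ outside $\Phi(V)$, and
\[
H_0(\Phi(\theta)):=\chi(\theta)F(\theta)/\Phi'(\theta),\qquad\theta\in V.
\]
The cutoff vanishes near every boundary point of $V$ that is not on the line $r=M+1$. So $H_0$ is smooth on $\CC\setminus\Sigma$, and it has polynomial growth. Fix $w_0\in\Sigma$ and set
\begin{equation}\label{varrho}
\varrho(w):=\frac{(w-\Phi(M))^3(w-\Phi(-G))^3}{(w-w_0)^8},\qquad \mu:=\frac{\bar\partial H_0}{\varrho}\quad\text{on }\CC\setminus\Sigma,
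\end{equation}
with $\mu:=0$ outside $\Phi(V)$. The zeros of $\varrho$ are real, so they lie outside the closed set $\Phi(V)$.

On $V$ we have $(\bar\partial H_0)\circ\Phi=F\,\bar\partial\chi/|\Phi'|^2$ and $1/|\varrho\circ\Phi|\leq C|\xi|^4$. Apart from a bounded set, $\bar\partial\chi$ is supported in $\{0\leq r+B\log|\xi|\leq1\}$, and there $|F|\leq C|\xi|^{3-By_*}$. It follows that $\mu$ is bounded. Since the Jacobian of $\Phi$ is $|\Phi'|^2$, we also have
\[
\int_\CC|\mu|\,dA\leq C+C\int_T^\infty\xi^{7-By_*}d\xi<\infty,
\]
where $dA$ is area measure. The Cauchy transform $\mathcal C\mu(w):=\pi^{-1}\int\mu(\zeta)(w-\zeta)^{-1}dA(\zeta)$ is therefore bounded and continuous, and $\bar\partial\,\mathcal C\mu=\mu$ in the sense of distributions. Consequently,
\[
H:=H_0-\varrho\,\mathcal C\mu
\]
is holomorphic on $\CC\setminus\Sigma$. It has polynomial growth at infinity and vanishes to order at least $3$ at $\Phi(M)$ and $\Phi(-G)$. Define
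\[
N(\theta):=F(\theta)-\Phi'(\theta)H(\Phi(\theta))\quad(\theta\in\mathbb S),\qquad n_F(x):=\frac1{2\pi}\int_\R N(i\xi)e^{i\xi x}d\xi.
\]

\medskip\noindent\textbf{Step 3: properties of $n_F$.} For $-G-1<r<M+1$ and large $|\xi|$ we have $\chi=1$, so that
\[
N=\Phi'\cdot(\varrho\,\mathcal C\mu)\circ\Phi=O(|\xi|^{-3}).
\]
In particular $\|n_F\|_{H^1}\leq C$. By Cauchy's estimates, the first three derivatives of $N$ have the same decay on $\mathbb S$.

The only singular points of $N$ in $\mathbb S$ are $M$ and $-G$. Let $\theta_0$ be one of them and let $\epsilon:=|\theta-\theta_0|\to0$. Then
\[
\Phi(\theta)-\Phi(\theta_0)=O(\epsilon|\log\epsilon|),\qquad \Phi^{(l)}(\theta)=O(\epsilon^{1-l}|\log\epsilon|),\quad 1\leq l\leq4.
\]
Because $H$ has a triple zero at $\Phi(\theta_0)$, the $l$-th derivative of $\Phi'\cdot H\circ\Phi$ is $O(\epsilon^{3-l}|\log\epsilon|^4)$ for $0\leq l\leq3$. Thus $N$ is continuous on $\mathbb S$, and its restriction to each boundary line belongs to the Sobolev space $W^{3,1}(\R)$. Moving the contour to these lines and integrating by parts three times gives
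\begin{equation}\label{decay}
|n_F(x)|\leq C(1+|x|)^{-3}\min\big(e^{Mx},e^{-Gx}\big).
\end{equation}

Next, $\int_{-i\xi}^{i\xi}\Phi'\,(H\circ\Phi)\,e^{t\Phi}d\theta$ is the integral of $H(w)e^{tw}$ along the curve $\Phi([-i\xi,i\xi])$. Since $\Sigma\cup\{\infty\}$ is connected, Cauchy's theorem allows us to replace this curve by the vertical segment of Step 1. On that segment $\re w\leq-a\xi^2$, so for $t>0$ the integral tends to $0$ as $\xi\to\infty$. Therefore
\begin{equation}\label{reproduce}
\E\,n_F(X_t)=\frac1{2\pi}\int_\R N(i\xi)e^{t\Phi(i\xi)}d\xi=\frac1{2\pi}\int_\R F(i\xi)e^{t\Phi(i\xi)}d\xi,\qquad t>0.
\end{equation}

\medskip\noindent\textbf{Step 4: construction of the twin.} Put
\[
F_y(\theta):=(\partial_y^2+\partial_y)\big(\varphi(y)e^{-\theta y}\big),\qquad k(x,y):=\re n_{F_y}(x).
\]
The map $y\mapsto F_y$ is Lipschitz from $\R$ to $\mathcal F$ and has compact support. Hence $k$ is bounded and continuous, has compact support in $y$, and satisfies $\sup_y\|k(\cdot,y)\|_{H^1}<\infty$. Since $1+\alpha<3$ and $c_\pm>0$, the bound (\ref{decay}) gives $|k(x,y)|\leq Ch(y-x)$ for $y\neq x$. Integration by parts gives $\int F_y\,dy=\int e^yF_y\,dy=0$, so by linearity
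\begin{equation}\label{moments}
\int k(x,y)\,dy=\int e^yk(x,y)\,dy=0.
\end{equation}
Let $p_t(y)=(2\pi)^{-1}\int e^{-i\xi y+t\Phi(i\xi)}d\xi$ be the density of $X_t$. Then (\ref{reproduce}) reads $\E\,k(X_t,y)=(\partial_y^2+\partial_y)(\varphi p_t)(y)$. Consequently, the operator
\[
D_0f(x):=\varphi(x)\big(f''(x)-f'(x)\big)-\int k(x,y)f(y)\,dy
\]
satisfies
\begin{equation}\label{D0null}
\E\,D_0f(X_t)=0,\qquad t>0,\quad f\in C_b^2.
\end{equation}

Let $\tilde L:=L+\eps D_0$ with $|\eps|$ small. By (\ref{moments}), it has the form (\ref{gen}) and satisfies (S1) and (\ref{rn}), with
\[
\tilde a=a+\eps\varphi,\qquad\tilde\nu(x,z)=h(z)-\eps k(x,x+z)\in[h(z)/2,\,2h(z)].
\]
By a theorem of Stroock \cite[Theorem 4.3]{Stroock}, the martingale problem is well posed if $\tilde a$ is bounded, continuous and strictly positive, $\tilde b$ is bounded and Borel, and $x\mapsto\int_Z z^2(1+z^2)^{-1}\tilde\nu(x,dz)$ is bounded and continuous for every Borel set $Z$. These conditions hold here. Let $\tilde X$ be the solution started at $0$.

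Since $|\lambda-\Phi(i\xi)|\geq1+a\xi^2$ for $\lambda\geq1$, the operators $(\lambda-L)^{-1}:H^1\to H^3$ are bounded uniformly in $\lambda\geq1$. The operator $D_0:H^3\to H^1$ is bounded too. So, for $|\eps|$ small, a Neumann series gives for every $\lambda\geq1$ and $g\in C_c^\infty$ a function $f\in H^3\subset C_b^2$ with $(\lambda-\tilde L)f=g$. Applying (\ref{dynkin}) to both models and using (\ref{D0null}), we get
\[
\int_0^\infty e^{-\lambda t}\,\E g(\tilde X_t)\,dt=f(0)=\int_0^\infty e^{-\lambda t}\,\E(g+\eps D_0f)(X_t)\,dt=\int_0^\infty e^{-\lambda t}\,\E g(X_t)\,dt.
\]
By right-continuity, $\tilde X_t$ and $X_t$ have the same law for every $t$. This proves part 3.

\medskip\noindent\textbf{Step 5: proof of part 1.} Now let $c_\pm>0$ be arbitrary. Define $\varrho$ by (\ref{varrho}) with a real $w_0>\sup_{\mathbb S}\re\Phi$. Let $N:=\Phi'\cdot\varrho\circ\Phi$, and define $n$ from $N$ as in Step 2. The function $n$ is real and not identically zero. The arguments of Step 3 apply, with Cauchy's theorem used in the half-plane $\{\re w<w_0\}$. They show that $n$ belongs to $H^1$, satisfies (\ref{decay}), and has $\E\,n(X_t)=0$ for all $t>0$.

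Take any real nonzero $\phi\in C_c^\infty$. Put $k(x,y):=n(x)(\phi''+\phi')(y)$ and $D_0f(x):=-\int k(x,y)f(y)dy$. Then (\ref{moments}) and (\ref{D0null}) hold, and the rest of Step 4 produces a twin with $\tilde a=a$. We have $|k(x,x+z)|\leq C(1\wedge h(z))$, so the twin is regular whenever $X$ is.

\medskip\noindent\textbf{Step 6: proof of part 2.} Let $c_->c_+$, let $\tilde X$ be a twin, and put $D:=L-\tilde L$. For $w\notin\Phi(i\R)$, define $u_w$ by
\[
\int e^{i\tau x}u_w(x)\,dx=\frac1{w-\Phi(i\tau)},\qquad\tau\in\R.
\]
The right-hand side is a holomorphic $H^1$-valued function of $w$. Hence $w\mapsto u_w$ is holomorphic with values in $L^2(\varpi^2dx)\subset L^1$. For $\re w>0$ we have $u_w=\int_0^\infty e^{-wt}p_t\,dt$, so (\ref{dynkin}) gives
\begin{equation}\label{uw}
\int Df\,u_w\,dx=0,\qquad f\in C_c^\infty.
\end{equation}
By analytic continuation, (\ref{uw}) holds on the component $\Omega$ of $\CC\setminus\Phi(i\R)$ that contains the right half-plane.

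Put $w_\xi:=\Phi(i\xi)+2ai\xi$. The derivative of $s\mapsto\Phi(i\sqrt s)$ is integrable near $0$ and tends to $-a$ at infinity. Hence, as $\xi\to\infty$,
\begin{equation}\label{diffPhi}
\Phi(i\xi)-\Phi(i\tau)=(a+o(1))(\tau^2-\xi^2),\qquad\text{uniformly in }\tau\geq0.
\end{equation}
For large $\xi$, it follows that
\begin{equation}\label{dist}
|w_\xi+is-\Phi(i\tau)|\geq c\big(\xi+|\tau^2-\xi^2|\big),\qquad s\geq0,
\end{equation}
first for $\tau\geq0$. The bound extends to $-T_0\leq\tau<0$, where $\Phi(i\tau)$ is bounded. It also extends to $\tau<-T_0$. Indeed, by (\ref{imPhi}) both $w_\xi+is$ and $\Phi(i|\tau|)$ then lie in the upper half-plane, and conjugating the latter only increases their distance. This is where the sign of the skew enters.

By (\ref{dist}), the vertical ray above $w_\xi$ avoids $\Phi(i\R)$. The part of $\Phi(i\R)$ with real part at least $\re w_\xi$ is bounded, so the ray can be joined to the right half-plane. Thus $w_\xi\in\Omega$.

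The function $v_\xi(x):=2ai\xi\,e^{i\xi x}u_{w_\xi}(x)$ has Fourier transform
\[
\hat v_\xi(\tau):=\int e^{i\tau x}v_\xi(x)\,dx=\frac{2ai\xi}{w_\xi-\Phi(i(\xi+\tau))}.
\]
By (\ref{dist}), $|\hat v_\xi(\tau)|+|\hat v_\xi'(\tau)|\leq C\big(1+\big||\xi+\tau|-\xi\big|\big)^{-1}$. So $\hat v_\xi$ is bounded in $H^1$. By (\ref{diffPhi}), $\hat v_\xi(\tau)\to(1-i\tau)^{-1}$ pointwise. Therefore $v_\xi\to e^{-x}\one_{\{x>0\}}$ weakly in $L^2(\varpi^2dx)$.

Finally, let $f_\xi(x):=\phi(x)e^{i\xi x}$ with $\phi\in C_c^\infty$. The functions $\xi^{-2}e^{-i\xi x}Df_\xi$ converge to $(\tilde a-a)\phi$ boundedly and pointwise, and hence strongly in $L^2(\varpi^{-2}dx)$. By (\ref{uw}), their integrals against $v_\xi$ vanish. In the limit,
\[
\int_0^\infty(\tilde a(x)-a)\phi(x)e^{-x}dx=0.
\]
Since $\phi$ is arbitrary, $\tilde a=a$ almost everywhere on $(0,\infty)$. \hfill$\blacksquare$

\end{document}
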